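\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\I{\mathcal{N}}
\def\Z{\mathbb{Z}}
\def\s{\mathbf{s}}
\def\uu{\mathbf{u}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}
\def\al{{\rm alph}}
\def\fa{{\rm fact}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}

\title{The morphic points of a morphic subshift are the images of quasi-fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the subshift generated by a non-erasing morphism $\varphi$, and let $\pi$ be a sliding block code.
We show that a point of $\pi(X)$ is morphic if and only if it is the image of a quasi-fixed point of $\varphi$.
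If such a point is not periodic, then all its preimages are quasi-fixed.
This confirms a conjecture of Krawczyk.
As an application, we give a binary morphic word such that the lexicographically least word in its orbit closure is not morphic.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The subshift generated by a morphism is usually uncountable, so few of its points can be morphic.
Some morphic points are easy to find.
For example, the Thue--Morse morphism $\varphi: 0 \mapsto 01, 1 \mapsto 10$ satisfies $\varphi^3(0) = p0s$ with $p = 011$ and $s = 1001$.
Hence $\varphi^3$ maps the two-sided word
\[
\cdots \varphi^6(p)\, \varphi^3(p)\, p\, 0\, s\, \varphi^3(s)\, \varphi^6(s) \cdots
\]
to a shift of itself.
Points with this property are called quasi-fixed, and their halves are morphic words.
The question is whether there are any other morphic points.
Its difficulty is that such a point may be generated by a morphism with no apparent relation to $\varphi$.

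C.~Holton and L.~Q.~Zamboni \cite{HZ} characterized the primitive substitutive points of the subshift of a primitive morphism by the ultimate periodicity of their desubstitution.
E.~Krawczyk \cite{Kr} treated morphisms of constant length, primitive or not.
She classified the automatic points of their subshifts in terms of quasi-fixed points, extended the classification to factor maps, and conjectured that it carries over to non-constant length.

In this article, we prove this conjecture.
Our main result (Theorem~\ref{th:main}) applies to every non-erasing morphism, even if some letters do not grow, and to every sliding block code.
It also needs only one half of the point to be morphic.

The result gives a way to show that a word is not morphic, and we apply it to a second problem.
J.-P.~Allouche, N.~Rampersad and J.~Shallit \cite{ARS} proved that the lexicographically least word in the orbit closure of an automatic word is automatic.
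J.~Currie, N.~Rampersad, K.~Saari and L.~Q.~Zamboni \cite{CRSZ} proved that this word is morphic for several classes of morphic words, including primitive morphic words and binary purely morphic words.
They left the general case open.
We show that it has a negative answer (Theorem~\ref{th:extremal}).

The proof builds on an idea of K.~Klouda and \v{S}.~Starosta \cite{KS}.
To count the primitive words of unbounded exponent in the language of an HD0L-system, they set the bounded words aside and descend to a minimal invariant subalphabet, where occurrences of factors can be controlled.
We descend to a subalphabet that is minimal among those still generating the language of the given point.
This yields a word $w$ near which every factor occurs.
The distances between the occurrences of $w$, taken modulo a suitable prime, then reduce the problem to uniformly recurrent words.
For these we use a pigeonhole argument in the spirit of F.~Durand's work on return words \cite{Du98}.
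The existence of $w$ is closely related to the finiteness of the number of subshifts of a substitution shift, see \cite{BKK,BPR}; we prove what we need directly.

Section~\ref{sec:prelim} fixes notation and lists the results that we quote.
Section~\ref{sec:XG} describes the points of the underlying subshift by their addresses.
Section~\ref{sec:piXG} studies their images and ends with the main theorem.
Section~\ref{sec:extremal} treats extremal words, and Section~\ref{sec:final} mentions what remains open.

\section{Preliminaries} \label{sec:prelim}

We write $\varepsilon$ for the empty word, $|u|$ for the length of $u$, and $\al(u)$ for the set of its letters.
The set of factors of the words of a language $L$ is $\fa(L)$.
An \emph{infinite word} is infinite to the right, and its suffixes are understood to be infinite.
It is \emph{recurrent} if each of its factors occurs infinitely often, and \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors.

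A morphism is \emph{non-erasing} if no letter is mapped to $\varepsilon$, and it is a \emph{coding} if letters are mapped to letters.
We denote by $\|\varphi\|$ the greatest length of the image of a letter.
An endomorphism is \emph{primitive} if one of its powers maps each letter to a word containing all letters.
An infinite word is \emph{morphic} if it is the image by a coding of an infinite word of the form $\lim \chi^n(e)$, where $\chi$ is an endomorphism and $e$ a letter.

In what follows, $\varphi$ is a \emph{non-erasing} endomorphism of $\A^*$.
For a D0L-system $G = (\A,\varphi,w_G)$, we set $L_G = \fa\{\varphi^n(w_G) \mid n \geq 0\}$.
A word $u$ is \emph{bounded} if the sequence $|\varphi^n(u)|$ is bounded, and \emph{unbounded} otherwise; in the latter case, $|\varphi^n(u)| \to \infty$.

The \emph{halves} of a two-sided word $x \in \A^\Z$ are the infinite words $x_0x_1\cdots$ and $x_{-1}x_{-2}\cdots$.
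We say that $x$ is \emph{morphic} if both its halves are.
The shift is denoted by $T$, and $\varphi(x)$ is indexed so that $\varphi(x_0)$ starts at position $0$.
The \emph{subshift} $X_G$ consists of the two-sided words whose factors all belong to $L_G$.
If $w_G$ contains all letters, this is the usual subshift generated by $\varphi$.
A \emph{sliding block code} is a map $\pi$ such that $\pi(x)_j$ is a fixed function of $x_{j-r}\cdots x_{j+r}$, for some fixed $r$.
Every factor map between subshifts is of this form.

A two-sided word $x$ is \emph{quasi-fixed} if $x = T^c\varphi^m(x)$ for some $m \geq 1$ and $c \in \Z$.
This means that $\varphi^m$ maps the shift orbit of $x$ into itself.
Hence shifts and $\varphi$-images of quasi-fixed words are quasi-fixed.

A \emph{transducer} is a deterministic finite automaton which writes a finite, possibly empty, word at each transition.
Morphisms are special cases.

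We quote three results.

\begin{theorem}[{\cite[Theorem 1]{KS}, after \cite[Proposition 4.7.62]{CN}}] \label{th:bounded}
For every D0L-system $G$, there are finite sets of words $W$ and $U$ such that each bounded word of $L_G$ equals $w_1u_1^{k_1}w_2u_2^{k_2}w_3$ with $w_i \in W$, $u_i \in U$ and $k_i \geq 0$.
\end{theorem}

\begin{theorem}[{\cite{De}, \cite[Chapter 7]{AS}}] \label{th:closure}
Ultimately periodic words are morphic.
A word that has a common suffix with a morphic word is morphic.
The output of a transducer on a morphic word is finite or morphic.
\end{theorem}

\begin{theorem}[{\cite{Du13}, \cite{DHS}}] \label{th:LR}
Let $\yy$ be a uniformly recurrent morphic word that is not periodic.
Then $\yy = \tau(\zz)$, where $\tau$ is a coding and $\zz$ is a fixed point of a primitive morphism.
Moreover, there is an integer $K$ such that
\begin{enumerate}[(i)]
\item every factor of $\yy$ of length $Kk$ contains all factors of $\yy$ of length $k$;
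\item two different occurrences of a factor $u$ in $\yy$ start at distance at least $|u|/K$.
\end{enumerate}
\end{theorem}

Two examples show what can be expected.
If $\pi$ is constant, then every point has a morphic image, so periodic images have to be treated separately.
Next, consider $\varphi: a \mapsto aba, b \mapsto bbb$.
Its fixed point starting with $a$ is not uniformly recurrent, and deleting the letter $b$ leaves the useless word $aaa\cdots$.
However, the distances between consecutive letters $a$ are $2,4,2,10,2,4,2,28,\dots$, and modulo $5$ they form a uniformly recurrent word that is not periodic.
We will see that such a reduction is available in general.

\section{The subshift $X_G$} \label{sec:XG}

We describe points by the usual prefix--suffix decomposition, see \cite{CS,HZ}.

\begin{definition}
An \emph{address} is a sequence $\alpha = (p_n,a_n,s_n)_{n \geq 0}$ with $a_n \in \A$, $p_n,s_n \in \A^*$ and $\varphi(a_{n+1}) = p_na_ns_n$.
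We set
\[
\s(\alpha) = s_0\,\varphi(s_1)\,\varphi^2(s_2)\cdots,
\]
and we denote by $\alpha^{(k)}$ the address obtained by deleting the first $k$ terms.
\end{definition}

By induction,
\begin{equation} \label{eq:tile}
\varphi^k(a_k) = \varphi^{k-1}(p_{k-1})\cdots\varphi(p_1)p_0 \cdot a_0 \cdot s_0\varphi(s_1)\cdots\varphi^{k-1}(s_{k-1}).
\end{equation}
The letter $a_k$ and the displayed occurrence of $a_0$ in $\varphi^k(a_k)$ determine the first $k$ terms of $\alpha$.

Let $\Psi$ be a morphism defined on $\A^*$.
We use two operations.
\emph{Truncation} replaces $\alpha$ by $\alpha^{(k)}$ and $\Psi$ by $\Psi\varphi^k$; it deletes a finite prefix of $\Psi(\s(\alpha))$.
\emph{Grouping} replaces $\varphi$ by $\varphi^r$ and merges each $r$ consecutive terms of $\alpha$ as in \eqref{eq:tile}; it does not change $\s(\alpha)$.
Neither operation affects whether the address is ultimately periodic.

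If a sequence in a finite set satisfies $t_n = f(t_{n+1})$ for all large $n$, then it is ultimately periodic.
Indeed, it ends up in the eventual image of $f$, and $f$ permutes this set.
We refer to this as \emph{backward determinism}.

We say that $\varphi$ is \emph{stable} if, for each letter $a$, the set $\A_a = \al(\varphi^n(a))$ does not depend on $n \geq 1$.
Some power of $\varphi$ is stable, as the sequences of these sets are ultimately periodic (compare \cite{KS}).
Suppose that $\varphi$ is stable.
Then $\varphi$ maps $\A_a$ into $\A_a^*$, and we set
\[
L_a = \fa\{\varphi^n(a) \mid n \geq 0\}, \qquad \T_a = \{c \in \A_a \mid a \in \A_c\}.
\]
Assume that $a \in \A_a$.
We call the letters of $\T_a$ \emph{top} and the other letters of $\A_a$ \emph{lower}.
The image of a top letter contains all letters of $\A_a$, whereas the image of a lower letter contains only lower letters.
In particular, $\varphi^n(a)$ is a factor of $\varphi^{n+1}(c)$ for every top letter $c$.

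\begin{definition}
An address is \emph{regular with respect to $a$} if $\varphi$ is stable, $a \in \A_a$, all letters $a_n$ belong to $\T_a$, and infinitely many words $s_n$ contain a letter of $\T_a$.
\end{definition}

\begin{lemma} \label{le:regular}
An address that is not ultimately periodic can be made regular by grouping and truncation.
If $\alpha$ is regular with respect to $a$, then $\s(\alpha)$ is a recurrent infinite word whose set of factors is $L_a$.
\end{lemma}
\begin{proof}
Group so that $\varphi$ is stable, and truncate so that the letter $a = a_0$ equals $a_n$ for infinitely many $n$.
As $a_n \in \A_{a_{n'}}$ for $n < n'$, we have $a \in \A_a$ and $a_n \in \T_a$ for all $n$.
Suppose that only finitely many words $s_n$ contain a top letter.
Then, for large $n$, the term $(p_n,a_n,s_n)$ is the factorization of $\varphi(a_{n+1})$ at its last top letter.
By backward determinism, the address is ultimately periodic, a contradiction.

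For the second claim, the prefixes of $\s(\alpha)$ belong to $L_a$ by \eqref{eq:tile}.
Conversely, $\varphi^n(s_n)$ contains $\varphi^{n-1}(a)$ for infinitely many $n$, so every word of $L_a$ occurs infinitely often.
\end{proof}

Let $x \in X_G$.
A long central factor of $x$ occurs in some $\varphi^n(w_G)$ with $n \geq 1$, so it is covered by the image of a word of $L_G$.
By compactness, $x$ is a shift of $\varphi(x')$ for some $x' \in X_G$.
Iterating, we obtain points $x^{(n)} \in X_G$ and an address $\alpha$ with
\[
x^{(0)} = x, \qquad a_n = x^{(n)}_0, \qquad x^{(n)} = T^{|p_n|}\varphi(x^{(n+1)}).
\]
We call any such $\alpha$ an \emph{address of $x$}.

\begin{lemma} \label{le:points}
Let $\alpha$ be an address of $x \in X_G$.
\begin{enumerate}[(i)]
\item If $\alpha$ is ultimately periodic, then $x$ is quasi-fixed.
\item Otherwise, $x_1x_2\cdots = \s(\alpha)$, and every factor of $x$ occurs infinitely often in $\s(\alpha)$.
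Moreover, there is a quasi-fixed word all of whose factors are factors of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that if infinite words $\zz_n$ satisfy $\zz_n = \varphi(\zz_{n+1})$ for all $n \geq 0$, then $\zz_0$ is fixed by a power of $\varphi$.

If all letters of $\zz_0$ are bounded, so are those of every $\zz_n$.
Choose $r \geq 1$ with $\varphi^{2r}(b) = \varphi^r(b)$ for all bounded letters $b$.
Then $\varphi^r(\zz_0) = \varphi^{2r}(\zz_r) = \zz_0$.

Otherwise, every $\zz_n$ contains an unbounded letter, and the position of the first one does not increase with $n$.
Hence some unbounded word $u$ is a prefix of $\zz_n$ for all $n$ in an infinite set $I$.
Let $r > 0$ be the difference of two elements of $I$.
Then $u$ is a prefix of $\varphi^r(u)$, so the words $\varphi^{kr}(u)$ converge to an infinite word fixed by $\varphi^r$.
This limit equals $\zz_n$ if $n \in I$ is congruent modulo $r$ to infinitely many elements of $I$.
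Therefore $\zz_0 = \varphi^n(\zz_n)$ is fixed by $\varphi^r$ too.

Now suppose that $p_n = \varepsilon$ for all large $n$.
Then $\alpha$ is ultimately periodic by backward determinism, and $x^{(n)} = \varphi(x^{(n+1)})$ for large $n$.
By the above claim and its mirror image, some $x^{(n)}$ is fixed by a power of $\varphi$.
Thus $x$ is quasi-fixed.
If $s_n = \varepsilon$ for all large $n$, the same argument applies to the words $Tx^{(n)}$.

In the remaining case, the words \eqref{eq:tile} exhaust $x$ in both directions.
Hence $x_1x_2\cdots = \s(\alpha)$, and likewise $\alpha^{(k)}$ determines $x^{(k)}$ for every $k$.
If $\alpha$ is ultimately periodic, then $x^{(k)} = x^{(k')}$ for some $k < k'$.
So $x^{(k)}$ is quasi-fixed, and so is $x$.

Assume that $\alpha$ is not ultimately periodic.
It suffices to prove the last two claims for some $x^{(k)}$ and some power of $\varphi$.
By Lemma~\ref{le:regular}, we may thus assume that $\alpha$ is regular with respect to $a$.
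Then the set of factors of $x$ is $L_a$, and each of them occurs infinitely often in $\s(\alpha)$.
Some $\varphi^m(a)$ contains $a$ at least three times, so $\varphi^m(a) = pas$ with $p,s$ non-empty.
The word $\cdots\varphi^m(p)\,p\,a\,s\,\varphi^m(s)\cdots$ is the required quasi-fixed word.
\end{proof}

The next lemma is the easy direction of the main theorem.

\begin{lemma} \label{le:easy}
Every quasi-fixed point $x \in X_G$ is morphic.
\end{lemma}
\begin{proof}
By symmetry, we consider only the right half.
Let $x = T^c\varphi^m(x)$, and let $F(j)$ be the position in $x$ at which the image $\varphi^m(x_j)$ starts.
The function $F(j) - j$ is non-decreasing.

If $F(j) > j$ for some $j$, set $u = x_j\cdots x_{F(j)-1}$.
Then $x_jx_{j+1}\cdots = u\,\varphi^m(u)\,\varphi^{2m}(u)\cdots$.
Preceded by a new letter $\#$, this word is generated by the extension of $\varphi^m$ with $\# \mapsto \#u$.

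Otherwise, $F(j) - j$ is ultimately constant, so there is $d \geq 0$ with $\varphi^m(x_j) = x_{j-d}$ for all large $j$.
For large $j$, the words $\varphi^{mk}(x_j)$ with $0 \leq k \leq \#\A$ are thus single letters.
Two of them coincide, and hence $x_j$ is bounded.
Theorem~\ref{th:bounded} therefore applies to all prefixes of a suffix of $x_0x_1\cdots$.
Infinitely many of these prefixes have the same words $w_i$ and $u_i$, so this suffix has the form $w_1u_1u_1\cdots$ or $w_1u_1^{k_1}w_2u_2u_2\cdots$.

In both cases, we conclude by Theorem~\ref{th:closure}.
\end{proof}

Finally, addresses pass through transducers.
The construction adapts the one of F.~M.~Dekking \cite{De} for fixed points.

\begin{lemma} \label{le:lift}
Let $\alpha$ be an address that is not ultimately periodic, let $\Psi$ be a morphism, and fix a transducer.
There are a non-erasing endomorphism $\bar\varphi$, a morphism $\bar\Psi$, and an address $\bar\alpha$ for $\bar\varphi$ such that
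\begin{enumerate}[(i)]
\item $\bar\alpha$ is not ultimately periodic;
\item $\bar\Psi(\s(\bar\alpha))$ is the output of the transducer, started in some state, on the word $\Psi(\s(\alpha))$ with a finite prefix deleted.
\end{enumerate}
If $\Psi$ is non-erasing and each transition writes a letter, then $\bar\Psi$ is non-erasing.
\end{lemma}
\begin{proof}
Let $\delta_n(c)$ be the map on states induced by reading $\Psi\varphi^n(c)$.
The tuple $(\delta_{n+1}(c))_{c \in \A}$ is a function of $(\delta_n(c))_{c \in \A}$, so these tuples are ultimately periodic.
After truncation and grouping, we have $\delta_n = \delta_0$ for all $n$.

For a state $q$ and a word $u = c_1c_2\cdots$, set
\[
[u]_q = (c_1,q_1)(c_2,q_2)\cdots, \qquad \text{where } q_1 = q \text{ and } q_{i+1} = \delta_0(c_i)(q_i).
\]
Define $\bar\varphi(c,q) = [\varphi(c)]_q$, and let $\bar\Psi(c,q)$ be the output on $\Psi(c)$ from the state $q$.
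Since $\delta_1 = \delta_0$, we have $\bar\varphi([u]_q) = [\varphi(u)]_q$.

By K\H{o}nig's lemma, there are states $r_n$ such that reading $\Psi(p_n)$ leads from $r_{n+1}$ to $r_n$ for every $n$.
The factorizations $\bar\varphi(a_{n+1},r_{n+1}) = \bar p_n\,(a_n,r_n)\,\bar s_n$ with $|\bar p_n| = |p_n|$ form an address $\bar\alpha$.
Forgetting the states gives back $\alpha$, which proves (i).
By \eqref{eq:tile}, we have $\s(\bar\alpha) = [\s(\alpha)]_q$ with $q = \delta_0(a_0)(r_0)$, which proves (ii).
The last claim is clear from the definition of $\bar\Psi$.
\end{proof}

\section{The subshift $\pi(X_G)$} \label{sec:piXG}

\textbf{Standing notation}: up to Lemma~\ref{le:colour}, $\alpha$ is an address regular with respect to $a$, the alphabet is restricted to $\A_a$, and
\[
\yy = \Psi(\s(\alpha))
\]
is an infinite word that is not periodic.
By Lemma~\ref{le:regular}, the word $\yy$ is recurrent, so it is not ultimately periodic, and its set of factors is $L = \fa(\Psi(L_a))$.

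Our aim is to show that $\alpha$ is ultimately periodic whenever $\yy$ is morphic.
We distinguish whether $\yy$ is uniformly recurrent or not.

\subsection{The uniformly recurrent case}

In this subsection, $\yy$ is morphic and uniformly recurrent.
The morphism $\Psi$ is allowed to be erasing, since the second case will require it.

Set $\Psi_n = \Psi\varphi^n$ and $\kappa_n = \|\Psi_n\|$.
We have
\begin{equation} \label{eq:level}
\yy = Q_n\,\Psi_n(\s(\alpha^{(n)})),
\end{equation}
where $Q_n$ is a suffix of $\Psi_n(a_n)$ by \eqref{eq:tile}.
Hence $\kappa_n \geq |Q_n| \to \infty$.
For a top letter $c$ and $n \geq 1$, we have $|\Psi_n(c)| \geq \kappa_{n-1} \geq \kappa_n/\|\varphi\|$.

Choose an infinite set $\I$ of indices such that, for each letter $c$, the ratio $|\Psi_n(c)|/\kappa_n$ converges along $\I$, and $\Psi_n(c)$ is empty either for all $n \in \I$ or for none.
Call $c$ \emph{long} if the limit is positive, and \emph{null} if these words are empty.
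Top letters are long.
After discarding finitely many indices, there is $\eta > 0$ such that $|\Psi_n(c)| \geq \eta\kappa_n > 0$ for all long letters $c$ and all $n \in \I$.
The constants in the $O$-notation below do not depend on $n \in \I$.
Theorem~\ref{th:LR}(ii) gives the following bound.
\begin{equation} \label{eq:few}
\parbox{0.82\textwidth}{A factor of $\yy$ of length $O(\kappa_n)$ contains $O(1)$ occurrences of any given word of length at least $\eta\kappa_n$.}
\end{equation}

Letters may grow at different rates.
The first lemma shows that the slow ones cannot accumulate.

\begin{lemma} \label{le:syndetic}
There is an integer $D$ such that every word of $L_a$ without long letters contains at most $D$ occurrences of non-null letters.
\end{lemma}
\begin{proof}
Assume otherwise.
As $\s(\alpha)$ is recurrent and contains long letters, there are long letters $c,c'$ and words $cv_ic' \in L_a$, $i \geq 1$, such that $v_i$ has no long letter and its number of non-null letters tends to infinity.
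Passing to a subsequence, we may assume that this number is strictly increasing and that the number of occurrences of each letter in $v_i$ is non-decreasing.
Then $|\Psi_n(v_i)|$ is strictly increasing in $i$ for every $n \in \I$.

Fix $J$, and take $n \in \I$ so large that $|\Psi_n(v_J)| \leq \kappa_n$.
The words $\Psi_n(cv_ic')$ with $i \leq J$ are factors of $\yy$ of distinct lengths, all at most $3\kappa_n$.
By Theorem~\ref{th:LR}(i), they all occur in the prefix of $\yy$ of length $3K\kappa_n$.
Each of them is determined by an occurrence of $\Psi_n(c)$ and an occurrence of $\Psi_n(c')$ in this prefix.
By \eqref{eq:few}, $J$ is at most a constant, which is a contradiction.
\end{proof}

For $n \in \I$, let $\V_n$ be the set of words $\Psi_n(vc)$ such that $vc \in L_a$, the letter $c$ is long, and $v$ has no long letter.
By Lemma~\ref{le:syndetic}, the set $\V_n$ has $O(1)$ elements, and their lengths lie between $\eta\kappa_n$ and $(D+1)\kappa_n$.
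If $\beta$ is any address regular with respect to $a$, then the $\Psi_n$-image of every suffix of $\s(\beta)$ starts with a word of $\V_n$.

\begin{lemma} \label{le:fibre}
Let $n \in \I$ and let $\yy'$ be a suffix of $\yy$.
Only finitely many addresses $\beta$ regular with respect to $a$ satisfy $\Psi_n(\s(\beta)) = \yy'$.
\end{lemma}
\begin{proof}
Take $J$ distinct such addresses.
Choose $n' \in \I$ so large that they are distinguished by their first $k = n'-n$ terms.
Let $\beta$ be one of them, and let $b_0,b_1,\dots$ be its letters.
We have
\[
\yy' = Q\,\Psi_{n'}(\s(\beta^{(k)})),
\]
where $Q$ is the $\Psi_n$-image of the part of $\varphi^k(b_k)$ that follows the occurrence of $b_0$ displayed in \eqref{eq:tile}.
Thus $|Q| \leq \kappa_{n'}$, and a word of $\V_{n'}$ occurs in $\yy'$ at position $|Q|$.
By \eqref{eq:few}, there are $O(1)$ possible values of $|Q|$.

Top letters have non-empty $\Psi_n$-images, so different occurrences of top letters in $\varphi^k(b_k)$ give different values of $|Q|$.
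Hence $b_k$ and $|Q|$ determine the first $k$ terms of $\beta$.
It follows that $J$ is at most a constant.
\end{proof}

We now compare the factorization \eqref{eq:level} with the one coming from a morphism that generates $\yy$.

\begin{lemma} \label{le:ur}
If $\yy$ is morphic and uniformly recurrent, then $\alpha$ is ultimately periodic.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:LR}, we have $\yy = \tau(\zz)$, where $\tau$ is a coding and $\zz = z_0z_1\cdots$ is fixed by a primitive morphism $\chi$.
Let $n \in \I$.
Let $m$ be the least integer with $|\chi^m(e)| \geq \kappa_n$ for all letters $e$.
By primitivity, all these lengths are $O(\kappa_n)$.
The word $\yy$ is the concatenation of the \emph{blocks} $\tau\chi^m(z_i)$, and we call $z_i$ the \emph{type} of the $i$-th block.

Write $\s(\alpha^{(n)}) = c_0c_1\cdots$.
A \emph{cut} is a position of $\yy$ at which one of the factors $\Psi_n(c_i)$ of \eqref{eq:level} starts.
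A word of $\V_n$ starts at every cut.
If a cut lies at offset $o$ in the $i$-th block, then this word occurs at position $o$ in $\tau\chi^m(z_i\cdots z_{i+D+1})$.
There are $O(1)$ words of the latter form, and each is a factor of $\yy$ of length $O(\kappa_n)$.
By \eqref{eq:few}, for each letter $e$, cuts lie at only $O(1)$ different offsets in the blocks of type $e$.

Split $\tau\chi^m(e)$ at all these offsets into $r_e = O(1)$ non-empty pieces.
Introduce new letters $(e,1),\dots,(e,r_e)$, set $\iota(e) = (e,1)\cdots(e,r_e)$, and let $g_n$ map $(e,j)$ to the $j$-th piece.
Then $\yy = g_n\iota(\zz)$, and no cut lies inside a piece.
Hence
\[
\iota(\zz) = u\,u_0u_1u_2\cdots, \qquad \text{where } g_n(u) = Q_n \text{ and } g_n(u_i) = \Psi_n(c_i).
\]
The words $Q_n$ and $\Psi_n(c_i)$ have length at most $\kappa_n$, so each meets at most two blocks.
Thus $u$ and all $u_i$ have length $O(1)$.
Consequently, as $n$ runs through $\I$, the data
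\[
(r_e)_e, \qquad u, \qquad R = \{(c_i,u_i) \mid i \geq 0\}
\]
take only finitely many values.

Let $\I'$ be an infinite subset of $\I$ on which the data are constant, and fix $n \in \I'$.
Take any $n' \in \I'$ and write $\s(\alpha^{(n')}) = c'_0c'_1\cdots$.
The construction for $n'$ gives $\iota(\zz) = u\,u'_0u'_1\cdots$ with $(c'_i,u'_i) \in R$.
Every pair in $R$ also arises in the construction for $n$, so $g_n(u'_i) = \Psi_n(c'_i)$.
Applying $g_n$, we obtain
\[
\yy = Q_n\,\Psi_n(\s(\alpha^{(n')})) \qquad \text{for all } n' \in \I'.
\]
By Lemma~\ref{le:fibre}, two of the addresses $\alpha^{(n')}$ coincide.
Hence $\alpha$ is ultimately periodic.
\end{proof}

\subsection{The other case}

In this subsection, $\Psi$ is non-erasing.
As $\yy$ is recurrent, any finite list of words of $L$, possibly with repetitions, occurs without overlaps in a single word of $L$.
We use this fact several times.

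The next lemma is where we descend to a minimal invariant subalphabet.

\begin{lemma} \label{le:marker}
There are a letter $d$ with $d \in \A_d$, a non-empty word $w \in L$, and a morphism $g = \Psi\varphi^j$ such that
\begin{enumerate}[(i)]
\item $L = \fa(g(L_d))$;
\item for $u \in L_d$, every occurrence of $w$ in $g(u)$ overlaps the image of a letter of $\T_d$;
\item $w$ is a factor of $g(c)$ for every $c \in \T_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each letter $b$, we have $\fa(\Psi(L_b)) \subset L$, with equality for $b = a$.
Among the letters for which equality holds, choose $d$ such that $\A_d \cup \{d\}$ is minimal with respect to inclusion.
Set $\B = \{b \in \A_d \mid d \notin \A_b\}$.
For $b \in \B$, the set $\A_b \cup \{b\}$ is contained in $\A_d$ and does not contain $d$.
By minimality, some word of $L$ is missing from $\fa(\Psi(L_b))$.

Next, apply Theorem~\ref{th:bounded} to $L_d$.
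As $\yy$ is not periodic, some word $v \in L$ is longer than all words of $\Psi(W)$ and is not a factor of a power of any word of $\Psi(U)$.
A word of $L$ with five disjoint occurrences of $v$ is then not a factor of the $\Psi$-image of any bounded word of $L_d$.

Hence there is $w_0 \in L$ that is a factor neither of a word of $\Psi(L_b)$ with $b \in \B$, nor of the $\Psi$-image of a bounded word of $L_d$.
Let $w \in L$ contain three disjoint occurrences of $w_0$.
Let $j$ be so large that $|\varphi^j(b)| > |w|$ for every unbounded letter $b$, and set $g = \Psi\varphi^j$.

Suppose that $w$ is a factor of $g(u)$ for some $u \in L_d \cap \B^*$, and take $u$ shortest possible.
Then $u$ is not a letter, so $u = bu'b'$ with $b,b' \in \B$, and $g(u')$ is a factor of $w$.
By the choice of $j$, the word $u'$ is bounded, and so is $\varphi^j(u') \in L_d$.
One of the three occurrences of $w_0$ lies inside $g(b)$, $g(u')$ or $g(b')$, which is a contradiction.

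On the other hand, $w$ is a factor of $\Psi\varphi^n(d) = g(\varphi^{n-j}(d))$ for some $n > j$, since it extends to arbitrarily long words of $L$.
Therefore $\A_d$ contains a letter $c \notin \B$, and $d \in \A_c \subset \A_d$.
Thus $\T_d = \A_d \setminus \B$, and (ii) follows from the previous paragraph.
Each $\varphi^n(d)$ is now a factor of $\varphi^{n+1}(c)$ for all $c \in \T_d$.
This gives (i), and also (iii) if $j$ is large enough.
\end{proof}

We fix $d$, $w$ and $g$ as in the lemma.
For the rest of the subsection, the terms top and lower refer to $d$.
Let $t_0 < t_1 < \cdots$ be the positions of the occurrences of $w$ in $\yy$.
We call the numbers $\gamma_i = t_{i+1} - t_i$ the \emph{gaps}.

\begin{corollary} \label{co:near}
For every $v \in L$, there is an integer $R$ such that each word $uwu' \in L$ with $|u|,|u'| \geq R$ contains $v$.
Consequently, the sequence $(\gamma_i \bmod q)$ is uniformly recurrent for every $q \geq 1$.
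If the gaps are bounded, then $\yy$ is uniformly recurrent.
\end{corollary}
\begin{proof}
Choose $k$ such that $v$ is a factor of $g\varphi^k(c)$ for all top letters $c$, and set $R = \|g\varphi^k\|$.
The word $uwu'$ occurs in $g\varphi^n(d)$ for some $n \geq k$.
Its displayed factor $w$ overlaps the image of a top letter of $\varphi^n(d)$.
This letter descends from a top letter $c$ of $\varphi^{n-k}(d)$.
Hence $w$ overlaps an occurrence of $g\varphi^k(c)$, and this occurrence lies inside $uwu'$.

It follows that $v$ occurs in the span of any $2R+1$ consecutive occurrences of $w$.
This proves the last claim.
A block of consecutive gaps is determined by the factor $v$ spanned by the corresponding occurrences of $w$.
So this block occurs among any $2R$ consecutive gaps, which proves the second claim.
\end{proof}

It remains to choose the modulus so that the word $(\gamma_i \bmod q)$ does not degenerate.

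\begin{lemma} \label{le:colour}
If the gaps are unbounded, then there is a prime $q$ such that $(\gamma_i \bmod q)$ is not ultimately periodic.
\end{lemma}
\begin{proof}
Call a word $cvc' \in L_d$ a \emph{bridge} if $c,c'$ are top letters and $v$ consists of lower letters.
As the gaps are unbounded, Lemma~\ref{le:marker} implies that there are arbitrarily long bridges.
The \emph{successor} of $cvc'$ is the bridge in $\varphi(cvc')$ that runs from the last top letter of $\varphi(c)$ to the first top letter of $\varphi(c')$.
It is at least as long as $cvc'$.
Each bridge in $\varphi^{n+1}(d)$ is either a factor of the image of a top letter or the successor of a bridge in $\varphi^n(d)$.
There are finitely many bridges of the first kind.
Hence the successive successors of one of them form a sequence $c_iv_ic'_i$ with $|v_i| \to \infty$.

Once $|v_i| \geq |w|$, consider the letters $c_i$, $c'_i$ together with the prefix and the suffix of $v_i$ of length $|w|$.
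These data determine the same data for $i+1$, so they are ultimately periodic.
Restrict to an arithmetic progression of indices, of some step $r \geq 2$, on which they are constant, and renumber it from $0$.
We obtain bridges $cv_ic'$ with
\[
\varphi^r(c) = pcs, \qquad \varphi^r(c') = p'c's', \qquad v_{i+1} = s\,\varphi^r(v_i)\,p',
\]
where $s$ and $p'$ consist of lower letters.
The word $\varphi^r(c)$ contains the image of every top letter, and hence contains a bridge.
So $p$ contains a top letter.

Set $P_i = \varphi^{r(i-1)}(p)\cdots\varphi^r(p)\,p$.
The word $P_icv_ic'$ is a factor of $\varphi^{ri}(cv_0c')$, so $g(P_icv_ic') \in L$.
The word $P_i$ is a suffix of $P_{i+1}$ and contains at least $i$ top letters.
By Lemma~\ref{le:marker}(ii), every occurrence of $w$ in $g(P_icv_ic')$ overlaps either $g(P_ic)$ or $g(c')$.
Occurrences of the first kind are determined by $P_ic$ and the common prefix of the words $v_i$.
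Those of the second kind are determined by $c'$ and their common suffix.
By Lemma~\ref{le:marker}(iii), there are at least $i+1$ occurrences of the first kind and at least one of the second.
Therefore the sequence of gaps contains a block $\Gamma_i$, of length at least $i$, followed by the gap
\[
|g(v_i)| + C,
\]
where $C$ does not depend on $i$, and $\Gamma_i$ is a suffix of $\Gamma_{i+1}$.

Set $\Delta_i = |g(v_{i+1})| - |g(v_i)|$.
When $i$ increases by one, the difference of the Parikh vectors of $v_{i+1}$ and $v_i$ is multiplied by the incidence matrix of $\varphi^r$.
By the Cayley--Hamilton theorem, from some index $i_0$ on, the sequence $(\Delta_i)$ satisfies a monic linear recurrence with integer coefficients and with constant term $e \neq 0$.
As $|g(v_i)| \to \infty$, we have $\Delta_{i_1} \neq 0$ for some $i_1 \geq i_0$.
Let $q$ be a prime not dividing $e\Delta_{i_1}$.
Modulo $q$, the recurrence can be run backwards, so $(\Delta_i \bmod q)_{i \geq i_0}$ is purely periodic.
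Hence $q$ does not divide $\Delta_i$ for infinitely many $i$.

For each such $i$, the block $\Gamma_i$ is followed in the sequence of gaps by two values that differ modulo $q$.
Both continuations occur infinitely often, because $\yy$ is recurrent.
Since the length of $\Gamma_i$ tends to infinity, $(\gamma_i \bmod q)$ has no ultimate period.
\end{proof}

\subsection{The main theorem}

We drop the standing notation and combine the two cases.

\begin{theorem} \label{th:address}
Let $\Psi$ be non-erasing, and let $\alpha$ be an address that is not ultimately periodic.
If the infinite word $\Psi(\s(\alpha))$ is morphic, then it is ultimately periodic.
\end{theorem}
\begin{proof}
Suppose that $\yy = \Psi(\s(\alpha))$ is morphic and not ultimately periodic.
By Lemma~\ref{le:regular} and Theorem~\ref{th:closure}, we may assume that $\alpha$ is regular.
By Lemma~\ref{le:ur}, the word $\yy$ is not uniformly recurrent.
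Thus the gaps are unbounded by Corollary~\ref{co:near}.
Let $q$ be given by Lemma~\ref{le:colour}.

Consider the transducer that stores the last $|w|-1$ letters and counts the letters modulo $q$.
Whenever an occurrence of $w$ is completed, it writes the value of the counter and resets it.
Started in any state on any suffix of $\yy$, it writes a word that has a common suffix with $(\gamma_i \bmod q)$.

Apply Lemma~\ref{le:lift} to this transducer, and make the resulting address $\bar\alpha$ regular by Lemma~\ref{le:regular}.
The word $\bar\yy = \bar\Psi(\s(\bar\alpha))$ has a common suffix with $(\gamma_i \bmod q)$, so it is infinite and not periodic.
It is morphic by Theorem~\ref{th:closure}.
It is recurrent by Lemma~\ref{le:regular}, so it has the same factors as each of its suffixes.
By Corollary~\ref{co:near}, it is therefore uniformly recurrent.
Now Lemma~\ref{le:ur} says that $\bar\alpha$ is ultimately periodic, contrary to Lemma~\ref{le:lift}(i).
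\end{proof}

\begin{theorem} \label{th:main}
Let $G = (\A,\varphi,w_G)$ with $\varphi$ non-erasing, let $\pi$ be a sliding block code, and let $x \in X_G$.
\begin{enumerate}[(i)]
\item If $x$ is quasi-fixed, then $\pi(x)$ is morphic.
\item If $\pi(x)$ is not periodic and one of its halves is morphic, then $x$ is quasi-fixed.
\item If $\pi(x)$ is periodic, then $\pi(x) = \pi(x')$ for a quasi-fixed point $x' \in X_G$.
\end{enumerate}
In particular, a point of $\pi(X_G)$ is morphic if and only if it is the image of a quasi-fixed point of $X_G$.
\end{theorem}
\begin{proof}
Up to a finite prefix, each half of $\pi(x)$ is computed from the corresponding half of $x$ by a transducer that stores a fixed number of last letters and writes one letter at each step.
Thus (i) follows from Lemma~\ref{le:easy} and Theorem~\ref{th:closure}.

Let $\alpha$ be an address of $x$.
If it is ultimately periodic, then $x$ is quasi-fixed by Lemma~\ref{le:points}(i), and (ii) and (iii) hold.
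Assume that it is not.

For (ii), by symmetry, we may suppose that the right half of $\pi(x)$ is morphic.
We have $x_1x_2\cdots = \s(\alpha)$ by Lemma~\ref{le:points}(ii).
Apply Lemma~\ref{le:lift} to the above transducer, with $\Psi$ the identity.
The morphism $\bar\Psi$ is non-erasing, and $\bar\Psi(\s(\bar\alpha))$ has a common suffix with the right half of $\pi(x)$.
By Theorem~\ref{th:address}, this half is ultimately periodic.
By Lemma~\ref{le:points}(ii), every factor of $\pi(x)$ occurs in it infinitely often.
Hence $\pi(x)$ is periodic, contrary to the assumption of (ii).

For (iii), Lemma~\ref{le:points}(ii) gives a quasi-fixed word $x'$ whose factors are factors of $x$.
Then $x' \in X_G$, and the factors of $\pi(x')$ are factors of the periodic word $\pi(x)$.
So $\pi(x')$ is a shift of $\pi(x)$, and a suitable shift of $x'$ is as required.
\end{proof}

Taking the identity for $\pi$, we see that being quasi-fixed does not depend on the morphism chosen to generate the subshift.

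\begin{corollary}
A point of $X_G$ is quasi-fixed if and only if one of its halves is morphic, and then both halves are.
Hence a conjugacy between two subshifts generated by non-erasing morphisms maps the quasi-fixed points of the first onto those of the second.
\end{corollary}

\section{Notes on extremal words} \label{sec:extremal}

The \emph{orbit closure} of an infinite word $\uu$ is the set of infinite words all of whose factors are factors of $\uu$.
Its lexicographically least element is an \emph{extremal word} in the sense of \cite{CRSZ}.
Each prefix of this element is the least factor of $\uu$ of its length.
By Theorem~\ref{th:address}, to make it non-morphic, it suffices to make the lexicographic choices non-periodic.
We achieve this with an oscillating linear recurrence.

Consider the morphisms
\begin{align*}
\varphi&: a \mapsto a\,b_0\,a\,b_1\,a, \quad b_i \mapsto b_ib_ib_ib_{i+1} \quad (i \in \Z/3\Z), \\
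\Psi&: a \mapsto 0, \quad b_0 \mapsto 11, \quad b_1 \mapsto 1, \quad b_2 \mapsto 1.
\end{align*}
The word $\uu = \Psi(\lim \varphi^n(a))$ is morphic by Theorem~\ref{th:closure}.
Set $A_n = \Psi\varphi^n(a)$ and $\ell_i(n) = |\Psi\varphi^n(b_i)|$.
Then $A_0 = 0$ and
\begin{equation} \label{eq:An}
A_{n+1} = A_n\,1^{\ell_0(n)}\,A_n\,1^{\ell_1(n)}\,A_n, \qquad 4^n \leq \ell_i(n) \leq 2\cdot 4^n.
\end{equation}

\begin{lemma} \label{le:sign}
The sequence $d_n = \ell_0(n) - \ell_1(n)$ has no zero term, and the sequence of its signs is not ultimately periodic.
\end{lemma}
\begin{proof}
We have $\ell_i(n+1) = 3\ell_i(n) + \ell_{i+1}(n)$.
The three differences $\ell_i - \ell_{i+1}$ satisfy the same system, and their sum is $0$.
Eliminating two of them gives
\[
d_{n+2} = 5d_{n+1} - 7d_n, \qquad d_0 = 1, \quad d_1 = 3.
\]
Hence $d_n \equiv 3\cdot 5^{n-1} \pmod 7$ for $n \geq 1$, and no term is zero.

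Moreover, $d_n = C\,7^{n/2}\cos(n\theta+\theta_0)$ with $C \neq 0$ and $\cos\theta = 5/(2\sqrt7)$.
The number $2\cos 2\theta = 11/7$ is not an algebraic integer, so $\theta$ is not a rational multiple of the full angle.
Therefore $d_n$ takes both signs along every infinite arithmetic progression.
\end{proof}

\begin{theorem} \label{th:extremal}
For the order $0 < 1$, the lexicographically least word in the orbit closure of the morphic word $\uu$ is not morphic.
\end{theorem}
\begin{proof}
Define an address $\alpha$ by
\[
(p_n,a_n,s_n) =
\begin{cases}
(\varepsilon,\ a,\ b_0ab_1a) & \text{if } d_n < 0, \\
(ab_0,\ a,\ b_1a) & \text{if } d_n > 0.
\end{cases}
\]
Set $B_n = \Psi\varphi^n(s_n)$ and $P_n = 0B_0\cdots B_{n-1}$.
By \eqref{eq:An}, for each $n$ the word $\uu$ is a concatenation of copies of $A_n$, which we call \emph{$n$-blocks}, separated by runs of $1$ of lengths $\ell_0(k)$ and $\ell_1(k)$ with $k \geq n$.

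We show by induction that $P_n$ is the least factor of $\uu$ of its length, and that its occurrences are exactly the suffixes of that length of the $n$-blocks.
This is clear for $n = 0$.

Assume that it holds for $n$.
Every occurrence of $P_n$ is followed by $1^r0$, where $r$ is the length of one of the separating runs.
The least continuation is the one with the smallest $r$.
By \eqref{eq:An}, this is $r = \min\{\ell_0(n),\ell_1(n)\}$.
As $d_n \neq 0$, a separating run of this length occurs exactly once in each $(n+1)$-block and nowhere else.
It follows the first $n$-block if $d_n < 0$, and the second if $d_n > 0$.
In both cases, the word from the start of this run to the end of the $(n+1)$-block is $B_n$.
This proves the claim for $P_{n+1} = P_nB_n$.

Hence the least word of the orbit closure is $0\,\Psi(\s(\alpha))$.
It contains infinitely many zeros and arbitrarily long runs of $1$, so it is not ultimately periodic.
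The address $\alpha$ is not ultimately periodic by Lemma~\ref{le:sign}.
By Theorems~\ref{th:address} and~\ref{th:closure}, this word is not morphic.
\end{proof}

\section{Final remarks} \label{sec:final}

\subsection{The case of $\varphi$ erasing}

Every morphic word is the image by a coding of a fixed point of a non-erasing morphism, see \cite[Chapter 7]{AS}.
Theorem~\ref{th:main} thus covers the subshift of every morphic word.
It does not describe the morphic points in terms of a given erasing morphism.
The assumption on $\varphi$ is used in the description of points in Section~\ref{sec:XG} and in Lemmas~\ref{le:marker} and~\ref{le:colour}, and we have not tried to remove it.

\subsection{Other extremal words}

The example of Section~\ref{sec:extremal} relies on two features.
The morphism $\Psi$ makes the words $\varphi^n(b_0)$ and $\varphi^n(b_1)$ indistinguishable except for their lengths, and their images are powers of a word of unbounded exponent.
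It therefore leaves two questions open.
Are the extremal words of every purely morphic word morphic?
Are they morphic for every morphic word that has no factor of unbounded exponent?

\end{document}
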